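\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}

\title{Invariant sheaves and the generalized Fourier--Mukai transform}
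\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $X$ be an abelian variety with a symplectic biextension $L$ of $X^2$.
In \cite{P1} Polishchuk attached to a lagrangian subvariety $Y\subset X$
a Brauer class $e_Y$ on $X/Y$, and showed that any two lagrangian
subvarieties give equivalent twisted derived categories:
$$\D^b(X/Y,e_Y)\simeq\D^b(X/Z,e_Z).$$
For the two factors of $X=\hat A\times A$ this is Mukai's equivalence
\cite{Muk}. The theorem has two forms. If $L$ is the antisymmetrization
of a biextension $P$, the characteristic is arbitrary and the equivalence
respects the action of the Heisenberg groupoid \cite[Thm.~4.2]{P1}.
Without $P$, the characteristic is assumed to be different from $2$
\cite[Thm.~4.3]{P1}. We give a short proof of both forms.

The argument is a version of Schur's lemma, and it treats all pairs
$(Y,Z)$ alike. The group $Y$ acts on the category attached to $Z$.
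Averaging gives an invariant sheaf, and a minimal invariant quotient $E$
of it has only scalar endomorphisms. The Heisenberg translates of $E$
form the kernel of a functor $\Phi$, with adjoint $\Psi$. The composition
$\Psi\Phi$ commutes with $Y$, which acts on $\D^b(X/Y,e_Y)$ by tensoring
with the line bundles of $\Pic^0$. This forces $\Psi\Phi$ to turn a
skyscraper sheaf into shifted copies of itself. Since $E$ is a simple
sheaf, there is just one copy and no shift. The inputs are Serre duality
and Mumford's computation of the cohomology of the Poincar\'e bundle.

The proof in \cite{P1} reduces to the case where $Y\cap Z$ is finite,
chooses a lagrangian subgroup of this finite group scheme, and lifts
Fourier--Mukai inversion to equivariant objects by descent in derived
categories. The later treatments \cite{P2,P3} rest on the representation
theory of finite Heisenberg group schemes. None of these steps is needed
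here. The closest earlier work is \cite{P3}, where the invariant sheaves
of a lagrangian are classified and used as kernels; we need only the
existence of a simple one. Orlov \cite{O} (in characteristic zero) and
Lane \cite{La} (for twisted complex abelian varieties) build kernels from
simple semihomogeneous bundles and apply the Bondal--Orlov criterion.
Proposition \ref{crit} takes the place of that criterion in all
characteristics; its formal part follows Bridgeland \cite{Br}.
Constructing an intertwiner from an invariant vector is the classical
method of Frobenius reciprocity.

The ground field $k$ is algebraically closed. We borrow the symbolic
notation of \cite{P1}: subscripts denote pull-backs, juxtaposition denotes
the tensor product, and $\int_Y\ldots dy$ is the derived direct image
along $Y$. Unless a point is declared to be closed, a formula with
variables is an isomorphism over the product of the schemes in which
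the variables lie.

\section{Lagrangian subvarieties and twisted sheaves}

We recall the setting of \cite{P1}. A symplectic biextension is a line
bundle $L_{x,x'}$ on $X^2$, multiplicative in each variable and trivial on
the diagonal, which induces an isomorphism $X\to\hat X$. Write
$\dim X=2g$. An abelian subvariety $Y\subset X$ is {\it lagrangian} if $L$
is trivial on $Y^2$ and the induced map from $Y$ to the dual of $A=X/Y$ is
an isomorphism. Then $\dim A=\dim Y=g$, and $L_{x,y}$ descends to a
Poincar\'e bundle $\PP$ on $A\times Y$. By \cite[\S13]{Mum},
\begin{equation}\label{mum}
\int_Y\PP_{a,y}\,dy\simeq k(0)[-g]\ \text{ on }A,\qquad
\int_A\PP_{a,y}\,da\simeq k(0)[-g]\ \text{ on }Y,
\end{equation}
where $k(0)$ is the structure sheaf of the origin.

Until Section \ref{general} we fix a biextension $P$ of $X^2$ with
$L_{x,x'}\simeq P_{x,x'}P_{x',x}^{-1}$. Its restriction to $Y^2$ is
symmetric. Every symmetric biextension of an abelian variety has the form
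$\Lambda(M)_{x,x'}=M_{x+x'}M_x^{-1}M_{x'}^{-1}$ for a line bundle $M$
\cite[\S\S20, 23]{Mum}. So there is a line bundle $\al$ on $Y$,
trivialized at $0$, with a unital multiplication
\begin{equation}\label{mult}
P_{y,y'}\,\al_y\,\al_{y'}\iso\al_{y+y'}.
\end{equation}
It is associative because functions on $Y^3$ are constant. We call
$(Y,\al)$ a {\it lagrangian pair}.

\begin{defi}
An object of $\Coh(Y,\al)$ is a coherent sheaf $\FF$ on $X$ with an
isomorphism
\begin{equation}\label{equiv}
\al_y\,P_{y,t}\,\FF_{y+t}\iso\FF_t\qquad(y\in Y,\ t\in X)
\end{equation}
satisfying the cocycle condition with respect to \eqref{mult}.
\end{defi}

Line bundles with such a structure exist locally over $X/Y$, and any two
of them differ by a line bundle from $X/Y$. So they form a $\Gm$-gerbe,
and $\Coh(Y,\al)$ is the corresponding category of twisted sheaves on
$X/Y$. The twist is the class $e_Y$ of \cite{P1}, and $\D^b(X/Y,e_Y)$ is
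the bounded derived category of $\Coh(Y,\al)$. (The Appendix compares it
with equivariant objects of $\D^b(X)$.)

The Heisenberg groupoid $H(X)$ acts on each of these categories by the
functors $(T_x\FF)_t=P_{t,x}\FF_{t+x}$, which satisfy
\begin{equation}\label{heis}
T_xT_{x'}\simeq P_{x,x'}T_{x+x'}\simeq L_{x,x'}T_{x'}T_x.
\end{equation}
Here $x$ may be a point of $X$ with values in any scheme. Locally $T_x$ is
a translation followed by tensoring with a line bundle. Hence it is exact
and commutes with base change and with integration over parameters.

Let $(Z,\be)$ be a second lagrangian pair. For $y\in Y$ put
$S_y=\al_yT_y$. By \eqref{mult} and \eqref{heis}, these functors satisfy
\begin{equation}\label{act}
S_yS_{y'}\simeq S_{y+y'},\qquad
S_yT_x^{-1}\simeq L_{x,y}\,T_x^{-1}S_y
\end{equation}
on $\Coh(Z,\be)$. On $\Coh(Y,\al)$ itself, \eqref{equiv} gives
$(S_y\FF)_t\simeq L_{t,y}\FF_t$, so there $S$ is tensor multiplication
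by $\PP$.

\section{A criterion for equivalence}

In this section $A$ and $B$ are any abelian varieties of the same
dimension $g$, with Brauer classes $e$ and $f$, and $\PP$ is the
Poincar\'e bundle on $A\times Y$, where $Y=\hat A$. We use the projection
formula, base change and Serre duality for twisted sheaves
\cite[Ch.~2]{Ca}.

A kernel $\EE$ on $A\times B$, twisted by $(-e,f)$, defines an integral
functor $\Phi:\D^b(A,e)\to\D^b(B,f)$. The canonical bundles are trivial
and the dimensions are equal, so by duality the functor $\Psi$ with kernel
$\EE^\vee[g]$ is both left and right adjoint to $\Phi$. The same kernels
define adjoint functors between $\D^b(A\times Y,e)$ and
$\D^b(B\times Y,f)$, which we denote by the same letters.

Let $\de_a$ be the twisted skyscraper sheaf at a closed point $a$.
An object with no nonzero morphism to any $\de_a[i]$ is zero, as one sees
from its top cohomology sheaf. A sheaf $E$ is {\it simple} if $\End E=k$.

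\begin{prop}\label{crit}
Suppose that

{\rm(i)} the objects $\Phi(\de_a)$, $a\in A(k)$, are simple sheaves whose
supports cover $B$;

{\rm(ii)} there is an autoequivalence $S$ of $\D^b(B\times Y,f)$ with
$\Phi(\PP\ot-)\simeq S\Phi$.

\noindent Then $\Phi:\D^b(A,e)\to\D^b(B,f)$ is an equivalence.
\end{prop}

\begin{proof}
Fix $a\in A(k)$ and put $E=\Phi(\de_a)$, $C=\Psi(E)$. Taking adjoints in
(ii) gives $\Psi S\simeq\PP\ot\Psi$, so $\Psi\Phi$ commutes with
$\PP\ot-$. Applying this to $\de_a\boxtimes\OO_Y$ we get
$$\PP_{a'-a,y}\,C_{a'}\simeq C_{a'}\qquad(a'\in A,\ y\in Y).$$
Integrate over $y$. By \eqref{mum} the result is
$$k(a)\ot^{\mathbf L}C[-g]\simeq R\Gamma(Y,\OO)\ot C.$$
The right side contains $C$ as a direct summand. Hence the cohomology
sheaves of $C$ are killed by the maximal ideal of $a$, that is, they are
direct sums of copies of $\de_a$. The two adjunctions give
$$\Hom(\de_a,C[i])\simeq\Ext^i(E,E)\simeq\Hom(C,\de_a[i]),$$
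and these spaces vanish for $i<0$. The left one shows that $C$ has no
cohomology in negative degrees, and the right one that it has none in
positive degrees. Taking $i=0$ we find $C\simeq\de_a$.

The rest is formal. The unit $\de_a\to\Psi\Phi(\de_a)$ is nonzero, hence
invertible. So $\Phi$ is bijective on $\Hom(\FF,\de_a[i])$ for all $\FF$,
$a$ and $i$. By the other adjunction, the cone of $\Psi\Phi(\FF)\to\FF$
has no nonzero morphism to any $\de_a[i]$, and so it vanishes. Thus $\Phi$
is fully faithful.

For $\GG\in\D^b(B,f)$ let $\GG'$ be the cone of $\Phi\Psi(\GG)\to\GG$.
Then $\Psi(\GG')=0$, so $\GG'$ has no nonzero morphism to the image of
$\Phi$, and $\GG\simeq\Phi\Psi(\GG)\oplus\GG'$. A skyscraper $\de_b$ is
indecomposable, and $\Psi(\de_b)\ne0$ because some $\Phi(\de_a)$ maps onto
$\de_b$. Therefore every $\de_b$ lies in the image of $\Phi$. It follows
that $\GG'=0$ for every $\GG$.
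\end{proof}

\section{Invariant sheaves and intertwining functors}

Let $(Y,\al)$ and $(Z,\be)$ be lagrangian pairs, with no condition on
$Y\cap Z$. Put $A=X/Y$ and $B=X/Z$. We call an object $E$ of
$\D^b(B,e_Z)$ {\it invariant} if there is an isomorphism
$\theta:S_yE\iso E$ over $B\times Y$. We always normalize $\theta$ to be
the identity at $y=0$.

\begin{lem}\label{exist}
There is a simple invariant sheaf in $\Coh(Z,\be)$.
\end{lem}

\begin{proof}
Take any nonzero sheaf $\GG\in\Coh(Z,\be)$. By \eqref{mum},
$$\int_A\int_Y\PP_{a,y}\,S_y\GG\,dy\,da\simeq\GG[-g]\ne0,$$
so the inner integral is nonzero at some closed point $a$. Choose
$x\in X(k)$ over $a$ and apply $T_x^{-1}$. By \eqref{act} we obtain
$$\int_YS_y(T_x^{-1}\GG)\,dy\ne0.$$
This object is invariant, by translation of the variable of integration.
Since $S_y$ is exact, its cohomology sheaves are invariant too. So nonzero
invariant sheaves exist. By the noetherian property there is one, say $E$,
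with no invariant quotient other than $0$ and $E$.

Let $\phi\in\End E$. Then $\theta\circ S_y(\phi)\circ\theta^{-1}$ lies in
$\End(E\boxtimes\OO_Y)=\End E$, so it equals its value $\phi$ at $y=0$.
Thus $\theta$ commutes with $\phi$, and $E/\ker\phi$ is invariant. Hence
$\phi$ is zero or injective. The finite-dimensional algebra $\End E$
therefore has no zero divisors, and so it equals $k$.
\end{proof}

\begin{thm}\label{main}
For any simple invariant sheaf $E\in\Coh(Z,\be)$ the formula
$$\Phi(\FF)=\int_{X/Y}\FF_x\;T_x^{-1}E\;dx$$
defines an equivalence $\D^b(X/Y,e_Y)\to\D^b(X/Z,e_Z)$ which commutes with
the action of $H(X)$.
\end{thm}

\begin{proof}
Consider the family $\EE_x=T_x^{-1}E$, which is flat over $X$. The two
isomorphisms $S_yS_{y'}E\to E$ obtained from $\theta$ differ by a constant,
and this constant is $1$ because they agree at $y=y'=0$. Since
$S_yT_x\simeq\al_yP_{y,x}T_{y+x}$, this means that $\theta$ induces an
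isomorphism
\begin{equation}\label{kernel}
\EE_{y+x}\simeq\al_y\,P_{y,x}\,\EE_x
\end{equation}
satisfying the cocycle condition. It is dual to \eqref{equiv}. So $\EE$ is
a sheaf on $A\times B$ twisted by $(-e_Y,e_Z)$, and $\Phi$ is the integral
functor with this kernel.

The objects $\Phi(\de_a)$ are the sheaves $T_x^{-1}E$ with $x\in X(k)$.
They are simple and their supports cover $B$, which is condition (i) of
Proposition \ref{crit}. From \eqref{act}, $\theta$ and \eqref{heis} we get
$$S_y\EE_x\simeq L_{x,y}\,\EE_x,\qquad
T_u\EE_{x+u}\simeq P_{x,u}\,\EE_x\qquad(y\in Y,\ u\in X).$$
Both isomorphisms are compatible with \eqref{kernel}. Indeed, $E$ is
simple, so any discrepancy is an invertible function of the parameters.
It cannot depend on $y$ (resp.\ $u$), which lies in an abelian variety, and
it equals $1$ at $y=0$ (resp.\ $u=0$). For the same reason the second
isomorphism is compatible with composition of the $T_u$.

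The first isomorphism is condition (ii), so $\Phi$ is an equivalence. The
second, after the substitution $x\mapsto x-u$ in the integral, gives
$\Phi T_u\simeq T_u\Phi$.
\end{proof}

For example, let $X=\hat A\times A$ with its standard biextension, which
comes from a $P$. Suppose that $X$ is isomorphic, together with $L$, to
$\hat A'\times A'$. Take $Y=\hat A$ and $Z=\hat A'$. Both projections from
$X$ have sections, so $e_Y$ and $e_Z$ vanish, and we get
$\D^b(A)\simeq\D^b(A')$ in every characteristic.

The criterion also applies to the particular functor of
\cite[Thm.~4.2]{P1}, defined as follows. Suppose that $K=Y\cap Z$ is
finite. The line bundle $\be\al^{-1}$ on $K$ is a central extension $G$ of
$K$ by $\Gm$. Given a subgroup $H\subset K$ with $H=H^\perp$ for the
commutator pairing, and a splitting of $G$ over $H$, put
$$\ov R(\FF)_t=\int_{Z/H}\be_z\,P_{z,t}\,\FF_{z+t}\,dz.$$
In other words, the splitting identifies the pull-backs of the two gerbes
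to $X/H$, and $\ov R$ is the inverse image under $X/H\to A$ followed by the
direct image under $X/H\to B$.

\begin{prop}\label{Rbar}
The integral functor $\ov R$ is an equivalence.
\end{prop}

\begin{proof}
Both steps of $\ov R$ commute with the $T_x$, hence with the $S_y$. This
gives (ii), and reduces (i) to the claim that $E=\ov R(\de_0)$ is a simple
sheaf. As a sheaf on $X$, the skyscraper $\de_0$ is the line bundle
$\al^{-1}$ on $Y$. So for $y\in Y$ we have
$$\al_yE_y\simeq V:=\int_{K/H}\be_u\al_u^{-1}\,du.$$
The functor $\FF\mapsto\al\ot\FF|_Y$ identifies $\Coh(Z,\be)$ with
$G^{-1}$-equivariant sheaves on $Y$. It takes $E$ to $V\ot\OO_Y$, where $V$
is the representation induced from $H$. Thus $E$ is a sheaf, and
$\End E=\Hom_H(V,k)$ by Frobenius reciprocity. Now $V$ is the space of
sections of a line bundle on $K/H$, on which $H$ acts by multiplication by
the commutator pairing. Its coinvariants are the sections over
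$H^\perp/H$, which is a reduced point. Hence $\End E=k$.
\end{proof}

\section{Arbitrary symplectic biextensions}\label{general}

We now drop the assumption that $P$ exists. In this case $e_Y$ is defined
in \cite[\S4]{P1} by means of two choices. The first is a lagrangian $W$
for which $K=Y\cap W$ is finite. The trivializations $\tau_Y$ and $\tau_W$
of $L$ over $Y^2$ and $W^2$ give a pairing $\tau_Y/\tau_W$ on $K$. The
second choice is a central extension $G$ of $K$ by $\Gm$ with this
commutator; it is for the existence of $G$ that characteristic $2$ is
excluded. The $e_Y$-twisted sheaves on $X/Y=W/K$ are then the sheaves on
$W$ with an action $G_u\FF_w\iso\FF_{u+w}$. (The opposite sign convention
amounts to replacing $L$ by $L^{-1}$.) We allow arbitrary choices for $Y$
and for $Z$, and we recover $P$ on an isogenous variety.

\begin{defi}
A {\it cover} is an isogeny $\pi:\wt X\to X$ with a biextension $P$ of
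$\wt X^2$ whose antisymmetrization is the pull-back of $L$. Put
$\wt Y=\pi^{-1}(Y)$. Then $\tau_Y$ gives a symmetry
$P_{y,y'}\simeq P_{y',y}$ over $\wt Y^2$. A {\it lifting} of $Y$ is a line
bundle $\al$ on $\wt Y$ with a multiplication \eqref{mult} which is
associative, and commutative with respect to this symmetry.
\end{defi}

We define $\Coh(Y,\al)$, $T_x$ and $S_y$ as before, with $\wt X$ and
$\wt Y$ in place of $X$ and $Y$. The objects of $\Coh(Y,\al)$ are again
twisted sheaves on $\wt X/\wt Y=X/Y$.

The category given by $(W,G)$ is of this form. Indeed, take
$$\wt X=Y\times W,\qquad\pi(y,w)=y+w,\qquad P_{(y,w),(y',w')}=L_{w,y'}.$$
Then $\wt Y=Y\times K$. Over $\wt Y^2$ the bundle $P$ is trivialized by
$\tau_Y$, and its symmetry becomes multiplication by $\tau_W/\tau_Y$. So
the pull-back $\al$ of $G^{-1}$ is a lifting, and restriction to
$0\times W$ identifies $\Coh(Y,\al)$ with the $G$-equivariant sheaves
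on $W$.

The category $\Coh(Y,\al)$ is unchanged if we pull $P$ and $\al$ back by a
further isogeny, by descent of sheaves along its kernel. It is also
unchanged if we replace $(P,\al)$ by $(P\,\Lambda(M),\al M)$, the
equivalence being $\FF\mapsto M^{-1}\FF$. Any two isogenies onto $X$ are
dominated by a third, and there the two biextensions differ by a symmetric
one, hence by some $\Lambda(M)$. So we may assume that $e_Y$ and $e_Z$ come
from liftings $\al$ and $\be$ on the same cover.

\begin{lem}\label{descend}
The family of functors $S_y$ on $\Coh(Z,\be)$, $y\in\wt Y$, descends to
$Y$ together with the isomorphisms \eqref{act}.
\end{lem}

\begin{proof}
Let $N=\ker\pi$. The line bundle $\al\be^{-1}$ on $N$ is a commutative
extension of a finite group scheme by $\Gm$, so it splits
\cite[\S23, Lemma 1]{Mum}. Fix a multiplicative isomorphism
$\al|_N\simeq\be|_N$. For $n\in N$ the bundle $L_{\pi(t),\pi(n)}$ is
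canonically trivial, so for $\FF\in\Coh(Z,\be)$ we get
$$\iota_n:(S_n\FF)_t=\al_nP_{t,n}\FF_{t+n}\simeq
\be_nP_{n,t}\FF_{n+t}\simeq\FF_t.$$
We claim that $\iota_n$ is compatible with

(a) the equivariance under $z\in\wt Z$;

(b) the isomorphism $S_nS_{n'}\simeq S_{n+n'}$;

(c) the isomorphism $T_xS_n\simeq S_nT_x$ given by \eqref{heis}.

\noindent
In each case the cocycle condition for $\FF$ shows that the two maps to be
compared differ by an invertible function of the variables. This function
does not depend on $t,x\in\wt X$, so we may put $t=x=0$. Then (c) is
trivial. In (a) we are comparing the multiplications
$P_{z,n}\be_z\be_n\to\be_{z+n}$ and $P_{n,z}\be_n\be_z\to\be_{n+z}$, which
agree because $\be$ is commutative. Case (b) is the same comparison with
$z\in N$.

By (a) and (b), the maps $S_{y+n}\simeq S_yS_n\simeq S_y$ form a descent
datum for $\wt Y\to Y$. The second isomorphism in \eqref{act} respects it
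by (c). The first respects it in the variable $y'$ because $\al$ is
associative. It also does so in the variable $y$, because commutativity of
$\al$ says that $S_{y'}S_n\simeq S_{y'+n}\simeq S_nS_{y'}$ is the
isomorphism occurring in (c).
\end{proof}

\begin{thm}\label{second}
Let $L$ be any symplectic biextension of $X^2$, and suppose that
$\operatorname{char}k\ne2$. Then $\D^b(X/Y,e_Y)\simeq\D^b(X/Z,e_Z)$ for all
lagrangian subvarieties $Y,Z\subset X$.
\end{thm}

\begin{proof}
By Lemma \ref{descend}, the relations \eqref{act} hold for $y,y'\in Y$ and
$x\in\wt X$. The proof of Lemma \ref{exist} uses nothing else, so there is
a simple invariant sheaf $E$. The proof of Theorem \ref{main} now applies
as written, with $x,u\in\wt X$. The only change is that \eqref{kernel} is
obtained for $y\in\wt Y$, from the pull-back of $\theta$.
\end{proof}

\section*{Appendix. Equivariant objects of the derived category}

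In \cite{P1} the category attached to a lagrangian pair is first defined by
imposing \eqref{equiv} and the cocycle condition on objects of $\D^b(X)$.
It is then identified with $\D^b(X/Y,e_Y)$ by descent along finite flat
morphisms. Such descent can fail in characteristic $p$, since
multiplication by $p$ on an elliptic curve kills $H^1(\OO)$. We have not
used the identification. It is nevertheless true in every characteristic,
so our equivalences also hold for the categories as first defined.

Indeed, Elagin \cite[Thm.~7.3]{El} shows that derived categories satisfy
descent along a flat morphism of stacks $q:M'\to M$ if and only if
$\OO_M\to Rq_*\OO_{M'}$ is a split embedding. We apply this, in weight
one, to the base change of $q:X\to A=X/Y$ to the gerbe. Boundedness and
coherence can be checked after pull-back, so it suffices to split
$\OO_A\to Rq_*\OO_X$. By Serre duality on $A$, this is possible if
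$H^g(A,\OO)\to H^g(X,\OO)$ is injective. That map is the $g$-th exterior
power of the map on $H^1(\OO)$, which is injective because it is tangent
to the closed embedding $\hat A\to\hat X$.

\end{document}
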